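\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\F{\mathbb F}
\newcommand\A{{\rm A}}
\newcommand\Sy{{\rm S}}
\newcommand\SL{{\rm SL}}
\newcommand\GL{{\rm GL}}
\newcommand\Aut{{\rm Aut}}
\newcommand\End{{\rm End}}
\newcommand\cC{\mathcal C}
\newcommand\cS{\mathcal S}
\newcommand\hW{\widehat W}
\renewcommand\a{\alpha}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title[Homogeneous edge-coloured graphs]{The finite primitive $k$-homogeneous edge-coloured graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that there is an absolute constant $k$ such that every finite $k$-homogeneous edge-coloured graph with a primitive automorphism group is homogeneous. The number of colours is arbitrary, and edges may be directed. This is an analogue, for all finite primitive binary structures, of Cameron's theorem on $5$-homogeneous graphs. It also strengthens Cherlin's conjecture on primitive binary groups, whose conclusion turns out to follow from a hypothesis on tuples of bounded length. For affine groups one may take $k=5$. Primitivity cannot be weakened to vertex-transitivity.
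\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the following question.

\medskip
\noindent{\bf Problem A.} Is there an integer $k$ such that a finite edge-coloured graph, with any number of colours, is homogeneous as soon as it is $k$-homogeneous?
\medskip

We show that the answer is yes when the automorphism group is primitive, although it is no in general. We first fix the terminology and recall what is known.

\begin{definition}
An \emph{edge-coloured graph} is a pair $\Gamma=(\Omega,c)$, where $c$ is a function on $\Omega\times\Omega$ such that the colour $c(x,y)$ determines $c(y,x)$ and determines whether $x=y$. Isomorphisms are required to preserve each colour.
\begin{itemize}
\item[(1)] $\Gamma$ is \emph{$k$-homogeneous} if all isomorphisms between induced subgraphs with at most $k$ vertices extend to automorphisms, and \emph{homogeneous} if this holds for all $k$.
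\item[(2)] $\Gamma$ is \emph{primitive} if $\Aut(\Gamma)$ is primitive on $\Omega$.
\end{itemize}
\end{definition}

The function $c$ need not be symmetric, so every binary relational structure can be presented in this way.

For ordinary graphs, Problem~A is well understood. The finite homogeneous graphs were determined by Gardiner~\cite{Gardiner}, and Cameron~\cite{Cameron} proved that every finite $5$-homogeneous graph is homogeneous. The $4$-homogeneous and $3$-homogeneous graphs were found by Buczak~\cite{Buczak} and by Cameron and Macpherson~\cite{CM}. Recently Li, Yin and Zhou~\cite{LYZ} showed that, for each $k$, the same graphs arise if one asks only that isomorphic induced subgraphs be equivalent as sets. These results rest on the theory of strongly regular graphs or of permutation groups of small rank. Neither is available when the number of colours is unbounded.

With many colours it is convenient to speak of groups.

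\begin{definition}
Let $G$ be a permutation group on $\Omega$. Tuples $(x_1,\dots,x_m)$ and $(y_1,\dots,y_m)$ of points are \emph{equivalent} if they lie in the same $G$-orbit, and \emph{congruent} if $(x_i,x_j)$ is equivalent to $(y_i,y_j)$ for all $i,j$. The group $G$ is \emph{$k$-binary} if congruent tuples of length at most $k$ are equivalent, and \emph{binary} if this holds for all $k$.
\end{definition}

Cherlin~\cite{Cherlin00} conjectured that a finite primitive binary group is a symmetric group in its natural action, a regular group of prime order, or the affine orthogonal group of an anisotropic quadratic form. He settled the affine case~\cite{Cherlin16}, and Wiscons~\cite{Wiscons} reduced the rest to almost simple groups. After the papers \cite{DGS,GHS,GS}, the proof was completed by Gill, Liebeck and Spiga~\cite{GLS}. That work does not answer Problem~A, because the tuples it uses have unbounded length. Its main tool is a subset on which the setwise stabiliser induces a $2$-transitive group not containing the alternating group, and the tuples concerned list the whole of this subset.

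Our main theorem is the following.

\begin{theorem}\label{th:main}
There is an absolute constant $k_0$ such that every finite primitive $k_0$-homogeneous edge-coloured graph is homogeneous. Consequently, for $k\ge k_0$ and up to the names of the colours, the finite primitive $k$-homogeneous edge-coloured graphs are the following, where $p$ is a prime and $q$ is a prime power:
\begin{itemize}
\item[(1)] a complete graph with all edges of the same colour;
\item[(2)] $\Omega=\F_p$, with $c(x,y)=y-x$;
\item[(3)] $\Omega=\F_p$, with $c(x,y)=(y-x)^2$;
\item[(4)] $\Omega=\F_{q^2}$, with $c(x,y)=(y-x)^{q+1}$.
\end{itemize}
\end{theorem}

\noindent{\bf Remarks on Theorem~\ref{th:main}.}
(a) For every $k$ there is a vertex-transitive edge-coloured graph which is $k$-homogeneous but not $(k+1)$-homogeneous; see Example~\ref{ex}.

(b) The proof is effective, but the value of $k_0$ it gives is very large. The Schl\"afli graph shows that $k_0\ge5$. We do not determine the least possible value, and we do not treat set-homogeneity in the sense of \cite{LYZ}.

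(c) The proof uses the classification of finite simple groups. The solution of Cherlin's conjecture is used only to pass from the first assertion to the list.
\medskip

Theorem~\ref{th:main} is deduced from a statement about groups.

\begin{theorem}\label{th:groups}
There is an absolute constant $k_0$ such that every finite primitive $k_0$-binary permutation group is either binary or an alternating group in its natural action.
\end{theorem}

The two main ingredients are as follows.

\begin{theorem}\label{th:affine}
Every finite primitive $5$-binary group of affine type is binary.
\end{theorem}

\begin{theorem}\label{th:large}
There are absolute constants $n_0$ and $k_1$ with the following property. Let $G$ be a finite almost simple primitive group with socle $T$, and let $n\ge n_0$.
\begin{itemize}
\item[(1)] If $T=\A_n$ and the action is not the natural one, then $G$ is not $4$-binary.
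\item[(2)] If $T$ is a classical group of dimension $n$, then $G$ is not $k_1$-binary.
\end{itemize}
\end{theorem}

The idea behind Theorem~\ref{th:large} is to move a point $\a$ by elements of very small support. If $G_\a$ contains no such elements, then it acts on the resulting points as it acts on the elements by conjugation, and we exhibit two congruent triangles that are not equivalent. If $G_\a$ does contain such elements, we exhibit two equilateral configurations of different sizes or shapes.

Section~\ref{sec:red} contains three general lemmas and a reduction to affine and almost simple groups. These are treated in Sections~\ref{sec:affine} and~\ref{sec:as}. Theorems~\ref{th:main} and~\ref{th:groups} are proved in Section~\ref{sec:proof}.

\section{A reduction}\label{sec:red}

From now on $G$ is a transitive group on a finite set $\Omega$, acting on the right, $\a\in\Omega$, and $H=G_\a$. A \emph{witness} is a pair of congruent tuples which are not equivalent.

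\begin{lemma}\label{lem:swap}
Suppose that $G$ is $3$-binary. Let $x\in G$ and $h\in H$, and assume that $y=x^h$ commutes with $x$. Then there is $s\in H$ such that $x^sy^{-1}$ and $(xy)^s(xy)^{-1}$ lie in $H$. If these two elements are trivial, then $x^s=y$ and $y^s=x$.
\end{lemma}

\begin{proof}
We have $(\a,\a^x)^h=(\a,\a^y)$, $(\a^x,\a^{xy})=(\a,\a^y)^x$ and $(\a^y,\a^{xy})=(\a,\a^x)^y$. So the triples $(\a,\a^x,\a^{xy})$ and $(\a,\a^y,\a^{xy})$ are congruent. Any $s\in G$ mapping the first to the second is as required.
\end{proof}

\begin{lemma}\label{lem:tetra}
Let $x_1,\dots,x_4\in G$ be commuting involutions such that the products $x_ix_j$ with $i\ne j$ are all conjugate under $H$. Then the tuples
\[
\mathbf t_3=(\a,\a^{x_1x_2},\a^{x_1x_3},\a^{x_2x_3})\quad\text{and}\quad
\mathbf t_4=(\a^{x_1},\a^{x_2},\a^{x_3},\a^{x_4})
\]
are congruent.
\end{lemma}

\begin{proof}
In either tuple, each ordered pair of entries in different positions is the image of some $(\a,\a^{x_ix_j})$ under an element of $\langle x_1,\dots,x_4\rangle$.
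\end{proof}

The next lemma is a bounded substitute for the $2$-transitive subsets of \cite{GS,GLS}.

\begin{lemma}\label{lem:count}
For every $\mu\ge1$ there is an integer $k(\mu)$ with the following property. Let $T\trianglelefteq G$, and let $U$ be a subgroup of $T$ not contained in $T_\a$. Suppose that $U$ is the additive group of a vector space of dimension $m\ge k(\mu)$, on which a subgroup of $T_\a$ induces $\SL(U)$ by conjugation. If $|x^{T_\a}|\le|U|^\mu$ for all $x\in U$, then $G$ is not $k(\mu)$-binary.
\end{lemma}

\begin{proof}
Choose $t$ such that $j:=2^t-1>2\mu t$, and put $k(\mu)=j+1$. Since $\SL(U)$ is transitive on $U\setminus\{1\}$, we have $U\cap T_\a=1$, and the setwise stabiliser of $\a^U$ is $2$-transitive on $\a^U$. Hence any two $(j+1)$-tuples of distinct points of $\a^U$ are congruent.

Let $u_1,\dots,u_j\in U$ be linearly independent, and let $\mathbf x=(\a,\a^{u_1},\dots,\a^{u_j})$. Let $\mathbf y$ consist of $\a$ followed by the $j$ points $\a^u$, where $u$ is the product of a nonempty subset of $\{u_1,\dots,u_t\}$. The $T_\a$-orbit of $\mathbf x$ is at least as large as the set of independent $j$-tuples in $U$, so it has length at least $|U|^{j/2}$. The $T_\a$-orbit of $\mathbf y$ has length at most $|U|^{\mu t}$, because the centraliser in $T_\a$ of $u_1,\dots,u_t$ fixes $\mathbf y$. These lengths differ and $T_\a\trianglelefteq H$, so $\mathbf x$ and $\mathbf y$ are not equivalent.
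\end{proof}

The reduction follows the outline of \cite{Wiscons}, and the quadruple $(1,a,b,ab)$ in Case~3 comes from that paper.

\begin{proposition}\label{prop:red}
A finite primitive $7$-binary group is affine or almost simple.
\end{proposition}

\begin{proof}
Let $G$ be a counterexample, with socle $N$. By the O'Nan--Scott theorem, in the form given in \cite{LPS}, there are three cases.

\smallskip
\noindent{\bf Case 1.} Product action.

Here $\Omega=\Delta^\ell$ with $\ell\ge2$, and $N=N_1\times\dots\times N_\ell$, where $N_i$ acts on the $i$th coordinate, transitively but not regularly. The group $H$ permutes the coordinates transitively. A product of nonabelian simple groups is not a Frobenius group, so some $g\in N_1\setminus\{1\}$ fixes two points of $\Delta$. We may assume that $\a^g\ne\a$. Choose $h\in H$ with $g':=g^h\in N_2$, and choose points $\gamma,\delta$ which are fixed by both $g$ and $g'$ and differ precisely in the first coordinate. The tuples
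\[
(\a,\gamma,\delta,\a^g)\quad\text{and}\quad(\a,\gamma,\delta,\a^{g'})
\]
are congruent, as the elements $h$ and $g^{-1}g'$ show. An element fixing $\gamma$ and $\delta$ fixes the first coordinate position. But $\a^g$ differs from $\a$ in the first coordinate only, and $\a^{g'}$ in the second only. So we have a witness.

\smallskip
\noindent{\bf Case 2.} Twisted wreath action.

Here $N=T^\ell$ is regular, and $H$ is insoluble and permutes the simple factors faithfully. So some $h\in H$ has a cycle of length at least $3$ on the factors. In a factor belonging to this cycle, take an element $c_0$ of prime order at least $5$. Put $c_i=c_0^{h^i}$, $x=c_0c_1^2$ and $y=x^h=c_1c_2^2$. Then $x$ and $y$ commute, and
\begin{equation}\label{eq:chiral}
xy^{-2}=c_0c_2^{-4},\qquad yx^{-2}=c_0^{-2}c_1^{-3}c_2^{2}.
\end{equation}
As $N\cap H=1$, Lemma~\ref{lem:swap} shows that these two elements are conjugate. This is impossible, since the first has two non-trivial coordinates and the second has three.

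\smallskip
\noindent{\bf Case 3.} Simple diagonal action.

Here $N=T^\ell$ with $\ell\ge2$, the points are the cosets of the diagonal subgroup, and $H\le\Aut(T)\times\Sy_\ell$. Identify $t\in T$ with the coset containing $(t,1,\dots,1)$, so that $\a=1$. All left and right multiplications of $T$ are induced by elements of $N$. An element of $H$ which fixes some $a\in T\setminus\{1\}$ acts on $T$ as an automorphism if $\ell\ge3$, and as an automorphism or an anti-automorphism if $\ell=2$.

Let $a,b\in T$ with $ab\ne ba$. For each $c\in C_T(a)\cup\{b\}$, conjugation by $a$ or by $b^{-1}$ maps $(c,ab)$ to $(c,ba)$. If $\ell\ge3$, then $(1,a,b,ab)$ and $(1,a,b,ba)$ therefore form a witness. Let $\ell=2$. If $a$ can be chosen so that $C_T(a)$ contains non-commuting elements $c$ and $d$, we append $c,d,cd$ to both tuples. This excludes anti-automorphisms and gives a witness of length $7$.

Otherwise all non-trivial elements of $T$ have abelian centralisers, and $T\cong\SL_2(2^f)$ by \cite{BSW,Suzuki}. If $f\ge3$, take independent elements $a,b,c$ of a Sylow $2$-subgroup. All involutions are conjugate, so $(1,a,b,ab)$ and $(1,a,b,c)$ form a witness. If $f=2$, then $T\cong\A_5$. Take $a$ of order $3$ and $b\ne a^{-1}$ in a common subgroup $\A_4$, such that $b$ and $ba^{-1}$ have order $3$. Then $(1,a,a^{-1})$ and $(1,a,b)$ form a witness.
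\end{proof}

\section{Affine primitive permutation groups}\label{sec:affine}

In this section we prove Theorem~\ref{th:affine}. Let $G=V{:}H$ be $5$-binary, where $V$ is a vector space over $\F_p$ and $H$ is irreducible. We may assume that $H\ne1$, since regular groups are binary. Write $a\sim b$ if the vectors $a$ and $b$ lie in the same $H$-orbit. For distinct $a\sim b$, define the \emph{bisector}
\[
B(a,b)=\{c\in V\mid a-c\sim b-c\}.
\]
It contains $0$ and $a+b$, and every vector fixed by an element of $H$ that maps $a$ to $b$. By induction on the length of the tuples, $G$ is binary provided that
\begin{equation}\label{eq:goal}
\begin{gathered}
\text{for all distinct $a\sim b$, some element of $H$}\\
\text{maps $a$ to $b$ and fixes $B(a,b)$ pointwise.}
\end{gathered}
\end{equation}

The use of elements interchanging two vectors, and the exclusion of elements of order $4$ in characteristic $2$, go back to Cherlin~\cite{Cherlin16}.

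\begin{lemma}\label{lem:bis}
Let $a\sim b$ be distinct. For all $c_1,c_2\in B(a,b)$, some element of $H$ interchanges $a$ and $b$ and fixes $c_1$ and $c_2$. In particular, $B(a,b)$ is a subspace.
\end{lemma}

\begin{proof}
The tuples $(0,a+b,c_1,c_2,a)$ and $(0,a+b,c_1,c_2,b)$ are congruent. An element mapping the first to the second lies in $H$, and it maps $b$ to $a$ because it fixes $a+b$. It also fixes $c_1+c_2$, which therefore lies in $B(a,b)$.
\end{proof}

\subsection{Odd characteristic}

We need the following result.

\begin{theorem}[\cite{HP}]\label{th:HP}
If a finite group acts faithfully and linearly on a finite vector space of order coprime to its own, then there are two vectors whose stabilisers intersect trivially.
\end{theorem}

Let $p$ be odd. Suppose that $h\in H$ has order $p$, and choose $a$ such that $w=a^h-a$ is nonzero and fixed by $h$. Then $w\in B(a,a^h)$, so some element interchanges $a$ and $a^h$ and fixes $w$. This element also negates $w$, a contradiction. Hence $p$ does not divide $|H|$.

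Now let $a\sim b$ be distinct. The stabiliser $H_{\{a,b\}}$ acts on the subspace $B(a,b)$. By Theorem~\ref{th:HP} there are $c_1,c_2\in B(a,b)$ such that every element of $H_{\{a,b\}}$ fixing them fixes $B(a,b)$ pointwise. So Lemma~\ref{lem:bis} gives \eqref{eq:goal}.

\subsection{Characteristic two}

Let $p=2$. For $w\ne0$ put $A_w=\{a\in V\mid a+w\sim a\}$. If $a\in A_w$, then $A_w=a+B(a,a+w)$. So $A_w$ is empty or a coset of a subspace, and $0\notin A_w$. It follows that
\begin{equation}\label{eq:coset}
\begin{gathered}
\text{a sum of $j$ elements of $A_w$ lies in $A_w$ if and only if $j$ is odd.}
\end{gathered}
\end{equation}
Let $P$ be a Sylow $2$-subgroup of $H$. By Lemma~\ref{lem:bis}, $P\ne1$.

\smallskip
\noindent{\bf Step 1.} $P$ is elementary abelian, and $(1+g)(1+h)=0$ in $\End(V)$ for all $g,h\in P$.

Suppose that $h\in P$ has order $4$. Choose $v$ such that $w=v(1+h)^2=v+v^{h^2}$ is nonzero and fixed by $h$. The element $h^2$ shows that $v,v^h\in A_w$, and $h$ shows that $v+v^h\in A_w$. This contradicts \eqref{eq:coset}, so $P$ is elementary abelian.

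Next suppose that $w=v(1+g)(1+h)\ne0$, and put $a=v(1+g)$ and $b=v(1+h)$. Then $a(1+h)=b(1+g)=(a+b)(1+g)=w$. So $a,b,a+b\in A_w$, again contradicting \eqref{eq:coset}.

\smallskip
\noindent{\bf Step 2.} $N_H(P)=P$.

Let $\theta\in N_H(P)$ have odd order. Suppose that $\theta$ moves some $a\in C_V(P)$. Then $P$ fixes both $a$ and $a^\theta$, and by Lemma~\ref{lem:bis} the pointwise stabiliser of $\{a,a^\theta\}$ has index $2$ in the setwise stabiliser. This is impossible for a Sylow $2$-subgroup. So $\theta$ centralises $C_V(P)$.

Let $a\in[V,\theta]$ and $g\in P$, and suppose that $w=a+a^g\ne0$. By Step~1, $w\in C_V(P)$, so $A_w$ is $\theta$-invariant. The images of $a$ under the elements of $\langle\theta\rangle$ are then an odd number of elements of $A_w$ with sum $0$, contrary to \eqref{eq:coset}. Hence $[V,\theta]\le C_V(P)\le C_V(\theta)$, and $\theta=1$.

\smallskip
\noindent{\bf Step 3.} $|P|=2$.

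By Burnside's transfer theorem $H=O{:}P$, where $O$ has odd order, and $C_O(P)=1$ by Step~2. As $H$ is irreducible, $O\ne1$. Let $M\le O$ be a minimal normal subgroup of $H$. It is abelian, by the odd order theorem. Let $\overline V$ be an irreducible constituent of $V$ over the algebraic closure. Then $\overline V$ is faithful, and it is a direct sum of weight spaces $\overline V_\chi$ for non-trivial characters $\chi$ of $M$, which are permuted transitively by $H$. None of them is fixed by $P$, because $M=[M,P]$.

Fix $\chi$, a nonzero $v\in\overline V_\chi$, and $g\in P\setminus P_\chi$. By Step~1,
\[
v+v^g+v^h+v^{gh}=0\quad\text{for all }h\in P.
\]
Taking components in $\overline V_\chi$, we find that $v^h=v$ if $h\in P_\chi$, and that $gh\in P_\chi$ otherwise. So $P_\chi$ has index $2$ in $P$ and centralises $\overline V_\chi$.

The subgroup $OH_\chi$ is normal in $H$, and hence independent of $\chi$. It is proper, for otherwise $H_\chi$ would have odd index and $P$ would fix a weight. Therefore $P_\chi=P\cap OH_\chi$ is independent of $\chi$. Thus $P_\chi$ centralises $\overline V$, and $P_\chi=1$.

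\smallskip
It follows that $O$ is abelian and inverted by $P$, so every subgroup of $O$ is normal in $H$. By irreducibility $O_w=1$, and hence $|H_w|\le2$, for all $w\ne0$. For distinct $a\sim b$, an element interchanging $a$ and $b$ fixes $a+b\ne0$, so there is only one such element. By Lemma~\ref{lem:bis} it fixes $B(a,b)$ pointwise. This proves \eqref{eq:goal}, and completes the proof of Theorem~\ref{th:affine}.\qed

\section{Almost simple primitive permutation groups}\label{sec:as}

In this section $G$ is almost simple and primitive, with socle $T$. We deal with groups of Lie type of bounded rank, and then prove Theorem~\ref{th:large}.

\subsection{Groups of Lie type of bounded rank}

For $N\le G$, let $I(N)$ be the greatest length $i$ of a strictly decreasing chain $N>N_{\omega_1}>\dots>N_{\omega_1\cdots\omega_i}$ of pointwise stabilisers.

\begin{theorem}[{\cite[Theorem~1 and the proof of Corollary~3]{GL}}]\label{th:GL}
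If $G$ is an almost simple primitive group whose socle $T$ is of Lie type of rank $r$, then $I(T)$ is bounded by a function of $r$.
\end{theorem}

Because of field automorphisms, $I(G)$ itself need not be bounded in terms of $r$. They do no harm here, for the following reason.

\begin{proposition}\label{prop:rank}
There is a function $f$ such that, if $T$ is of Lie type of rank at most $r$ and $G$ is $f(r)$-binary, then $G$ is binary.
\end{proposition}

\begin{proof}
By the structure of ${\rm Out}(T)$ (see \cite[Theorem~2.5.12]{GLyS}), there is $N$ with $T\le N\trianglelefteq G$ such that $G/N$ is cyclic and $|N:T|$ is bounded in terms of $r$. Then $I(N)\le I(T)+\log_2|N:T|$ is bounded in terms of $r$. We show that if $G$ is $(I(N)+2)$-binary, then it is binary.

Let $(x_i)$ and $(y_i)$ be congruent tuples. Choose a set $J$ of at most $I(N)$ indices such that every element of $N$ fixing the points $x_j$ with $j\in J$ fixes all $x_i$. We may assume that $x_j=y_j$ for $j\in J$. Let $K$ be the pointwise stabiliser in $G$ of these points, and put $C_i=\{g\in K\mid x_i^g=y_i\}$. By hypothesis, any two of the sets $C_i$ meet. Each $C_i$ is a coset of a subgroup containing $K\cap N$, and $K/(K\cap N)$ is cyclic. By the Chinese remainder theorem, pairwise intersecting cosets in a cyclic group have a common element. So the tuples are equivalent.
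\end{proof}

\subsection{Alternating groups}

We prove Theorem~\ref{th:large}(1). Let $T=\A_n$ with $n$ large, and consider the action of $H$ on $\{1,\dots,n\}$. In the first two cases we check congruence under $\Sy_n$. This suffices, since every pair of points involved is fixed by a transposition.

\smallskip
\noindent{\bf Case 1.} $H$ is intransitive.

Then $\Omega$ is the set of $m$-subsets, with $2\le m<n/2$. Add the same $m-2$ further elements to each set in the triples $(\{1,2\},\{1,3\},\{2,3\})$ and $(\{1,2\},\{1,3\},\{1,4\})$. The resulting triples are congruent, but their intersections have different sizes.

\smallskip
\noindent{\bf Case 2.} $H$ is transitive and imprimitive.

Then $\a$ is a partition into $t$ blocks of size $m$, where $t\ge9$ or $m\ge6$. We define disjoint transpositions $x_1,\dots,x_4$. If $t\ge9$, let $x_i$ interchange a point of block $2i-1$ with a point of block $2i$. Otherwise let $x_i$ interchange the $i$th points of the first two blocks. Lemma~\ref{lem:tetra} applies in $\Sy_n$. The common refinement of the partitions in $\mathbf t_3$ has $t+6$ parts, and that of the partitions in $\mathbf t_4$ has $t+8$. So we have a witness.

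\smallskip
\noindent{\bf Case 3.} $H$ is primitive.

By Jordan's theorem (see \cite[Sections~3.3 and~5.3--5.4]{DM}), the minimal degree of a primitive group of degree $n$ not containing $\A_n$ tends to infinity with $n$. So we may assume that every non-trivial element of $H$ moves more than $30$ points. Choose $h\in H$ with $h^2\ne1$. Among the points moved by $h^2$ we can choose greedily the support of a $5$-cycle $c_0$ such that $c_0$, $c_1=c_0^h$ and $c_2=c_0^{h^2}$ are disjoint. Put $x=c_0c_1^2$ and $y=x^h$.

Suppose that $G$ is $3$-binary. The two elements of $H$ in Lemma~\ref{lem:swap} move at most $30$ points, so they are trivial. Hence $xy^{-2}$ and $yx^{-2}$ are conjugate. But by \eqref{eq:chiral} they move $10$ and $15$ points, respectively.\qed

\subsection{Classical groups}

We prove Theorem~\ref{th:large}(2). Let $T=X/Z(X)$, where $X$ is a quasisimple linear, unitary, symplectic or orthogonal group. Its natural module $W$ has large dimension $n$ over $\F=\F_q$, or over $\F=\F_{q^2}$ in the unitary case, and the characteristic is $p$. Let $Y$ be the preimage of $T_\a$ in $X$.

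In the linear case put $\hW=W\oplus W^*$, with its natural hyperbolic quadratic form. In the other cases put $\hW=W$. Then $X$ preserves a nondegenerate form $(\,,)$ on $\hW$. Every automorphism of $T$ is induced by a semilinear similarity of $\hW$ normalising $X$; see \cite[Chapter~2]{KL}. We use the word \emph{singular} also for isotropic vectors and subspaces in the symplectic and unitary cases.

Let $e$ and $f$ span a totally singular subspace of $\hW$. In the linear case we require that one of them lies in $W$ and the other in $W^*$. Then $X$ contains the element
\[
u(e,f):\ w\longmapsto w+(w,f)e-\varepsilon(w,e)f,
\]
where $\varepsilon=-1$ in the symplectic case and $\varepsilon=1$ otherwise. We have $u(e,f)^g=u(e^g,f^g)$ for $g\in X$. For vectors in a fixed totally singular subspace, these elements commute, and $u(e,f)$ is additive in $e$ and in $f$.

By Aschbacher's theorem~\cite{Aschbacher}, $H$ lies in one of the classes $\cC_1,\dots,\cC_8,\cS$. We use their description in \cite[Chapters~1 and~4]{KL}. For $H$ in $\cC_2$, $\cC_3$, $\cC_4$ or $\cC_5$, let $r$ be respectively the number of summands, the degree of the field extension, the smaller dimension of a tensor factor, or the index of the subfield. Call $H\in\cS$ \emph{of permutation type} if its socle is an alternating group and $W$ is the fully deleted permutation module. We distinguish three types.
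\begin{itemize}
\item[(I)] $H$ lies in $\cC_1$, $\cC_5$ or $\cC_8$, or in $\cC_2$, $\cC_3$ or $\cC_4$ with $r<100$.
\item[(II)] $H$ lies in $\cC_2$ with $r\ge100$, or in $\cS$ and is of permutation type.
\item[(III)] $H$ lies in $\cC_3$ or $\cC_4$ with $r\ge100$, in $\cC_6$ or $\cC_7$, or in $\cS$ and is not of permutation type.
\end{itemize}

\begin{lemma}\label{lem:I}
If $H$ is of type {\rm(I)}, then $G$ is not $k(4000)$-binary, where $k(\mu)$ is as in Lemma~\ref{lem:count}.
\end{lemma}

\begin{proof}
The group $Y$ contains a quasisimple classical group $K$, of dimension $d\ge n/100$ over a field $\F_s$, as follows.
\begin{itemize}
\item In $\cC_1$, take the largest factor of a Levi complement or of the stabiliser of the direct decomposition. For a nonsingular point in characteristic $2$, take $\Omega^\pm_{n-2}(q)$.
\item In $\cC_2$, take the classical group on one summand, or $\SL_{n/2}(\F)$ if the summands are totally singular subspaces for a form on $W$.
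\item In $\cC_3$, $\cC_5$ and $\cC_8$, take the classical group which defines $H$.
\item In $\cC_4$, take the classical group on the larger tensor factor.
\end{itemize}
In each case the $\F_pK$-module $W$ is a direct sum of natural modules, their duals and trivial modules. Let $m=\lfloor d/10\rfloor$, and let $L=\SL_m(s)$ be the standard subgroup of a Levi subgroup of $K$. Then $W=W_1\oplus W_2$, where $W_2=C_W(L)$ has dimension at least $n/2$, and $W_1=[W,L]$ is a sum of $\F_pL$-submodules isomorphic to $\F_s^m$ or to its dual. Call such submodules of $\hW$ \emph{standard}.

If $X$ is not linear, then $W_1\perp W_2$ and $W_1=W^+\oplus W^-$, where $W^\pm$ are the homogeneous components. They are totally singular $\F$-subspaces, since the $\F_pL$-module $\F_s^m$ is not self-dual and has no trivial quotient.

For a standard submodule $E$ and a nonzero singular vector $f$ fixed by $L$, put
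\[
U(E,f)=\{u(e,f)\mid e\in E\}.
\]
In the linear case one of $E$ and $f$ is to lie in $W$ and the other in $W^*$. This group is normalised by $L$, is isomorphic to $E$ as an $L$-module, and embeds in $T$.

We claim that the groups $U(E,f)$ generate $X$. In the linear case they generate the unipotent radicals of the stabilisers of $W_1$ and of $W_2$. In the other cases they generate the unipotent radicals of the stabilisers of $W^+$ and of $W^-$. Indeed, the elements $u(e,f)$ with $e\in W^+$ generate the first radical modulo its centre, and their commutators generate the centre. The one exception is the symplectic case with $p=2$, where we also need the transvections $u(e,f)u(e,f')u(e,f+f')$ with $(f,f')\ne0$. Two opposite unipotent radicals generate $X$, and the claim follows.

So some $U=U(E,f)$ is not contained in $Y$. Each element of $U$ has at most $|W|^2$ conjugates in $X$. If $H\notin\cC_5$, or if $r<100$, then $s^d\ge|W|^{1/100}$. In that case $|U|=s^m\ge|W|^{1/2000}$, and Lemma~\ref{lem:count} applies with $\mu=4000$.

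It remains to treat $\cC_5$ with $r\ge100$. Here $Y$ stabilises the set of scalar multiples of an $\F_s$-form $W_0$ of $W$, and $d=n$. Choose a standard submodule $E_0\le W_0$, a singular $f\ne0$ in $W_0$ (in $W_0^*$ in the linear case) fixed by $L$, and $\lambda\in\F\setminus\F_s$. Put $U=U(\lambda E_0,f)$, and let $x=u(\lambda e,f)$ with $0\ne e\in E_0$. Then $x$ fixes a nonzero vector of $W_0$, so if $x\in Y$ then $x$ preserves $W_0$. But $w^x=w+\lambda e\notin W_0$ for any $w\in W_0$ with $(w,f)=1$ and $(w,e)=0$. Hence $x\notin Y$.

Finally, $x-1$ is a linear combination of at most two maps of rank one defined over $\F_s$, and each element of $Y$ is a scalar multiple of an element of $\GL(W_0)$. So $|x^Y|\le|W_0|^4\le|U|^{80}$, and Lemma~\ref{lem:count} applies again.
\end{proof}

\begin{lemma}\label{lem:II}
If $H$ is of type {\rm(II)}, then $G$ is not $4$-binary.
\end{lemma}

\begin{proof}
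We show in each case that the tuples of Lemma~\ref{lem:tetra} form a witness.

\smallskip
\noindent{\bf Case 1.} $H\in\cC_2$.

Let $\Pi$ be the set of the $r$ projections of $W$ onto the summands. The group $G$ acts on the idempotents of $\End(W)$, with the inverse-transpose automorphism acting by transposition, and $H$ is the stabiliser of $\Pi$. Identify $\a^g$ with $\Pi^g$. The group $Y$ contains $\A_r$, permuting the summands with respect to chosen bases.

Take four disjoint sets of ten summands, with sums $Z_1,\dots,Z_4$. The quasisimple classical group on $Z_1$ is generated by involutions and does not preserve $\Pi$. So it contains an involution $x_1$ with $b:=|\Pi\setminus\Pi^{x_1}|\ge1$. Let $x_i$ be the corresponding involution on $Z_i$. The group $\A_r$ induces all permutations of $x_1,\dots,x_4$, so Lemma~\ref{lem:tetra} applies. The four entries of $\mathbf t_j$ have exactly $r-jb$ projections in common, for $j=3,4$. Hence $\mathbf t_3$ and $\mathbf t_4$ are not equivalent.

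\smallskip
\noindent{\bf Case 2.} $H$ is of permutation type.

Here $\F=\F_p$ and $X$ is orthogonal or symplectic. Let $e_1,\dots,e_m$ be the standard basis of $\F_p^m$. Then $W$ is the space of vectors with coordinate sum zero, modulo the constant vectors in it. The set $\Phi$ of $1$-spaces $\langle e_i-e_j\rangle$ of $W$ is $H$-invariant, so we may attach $\Phi^g$ to the point $\a^g$.

Choose $l\in\{9,10\}$ coprime to $p$, and disjoint sets $I_1,\dots,I_4$ of $l$ indices. Call the other $m'=m-4l$ indices \emph{outer}. The vectors supported on $I_1$ with coordinate sum zero form a nondegenerate subspace. The quasisimple classical group on this subspace lies in $X$, and we let it act on $\F_p^m$, trivially on the orthogonal complement. It is generated by involutions and has order greater than $l!$. So it contains an involution $x_1$ for which the number $b$ of indices $i\in I_1$ with $e_i^{x_1}\notin\{e_1,\dots,e_m\}$ is positive. Define $x_i$ correspondingly on $I_i$. As $\A_m\le H$, Lemma~\ref{lem:tetra} applies.

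For $i\in I_1$ and an outer index $i'$, the space $\langle e_i-e_{i'}\rangle$ lies in $\Phi^{x_1}$ if and only if $e_i^{x_1}$ is a standard basis vector. Count the $1$-spaces common to the four sets attached to $\mathbf t_j$, according to the number of outer indices they involve. The total is
\[
\binom{m'}2+m'(4l-jb)+\epsilon_j,\qquad\text{where }0\le\epsilon_j\le\binom{40}2.
\]
For large $m$, the totals for $j=3$ and $j=4$ are different.
\end{proof}

For type (III) we need two properties of $Y$.

\begin{lemma}\label{lem:support}
Let $H$ be of type {\rm(III)}.
\begin{itemize}
\item[(1)] $\dim[W,g]>24$ for all $g\in Y\setminus\{1\}$.
\item[(2)] There is $h\in Y$ such that $\phi(h)$ has rank at least $100$ for every nonzero polynomial $\phi$ over $\F$ of degree at most $2$.
\end{itemize}
\end{lemma}

\begin{proof}
In (1) we may assume that $g$ is not scalar. We shall use the following observation.
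\begin{itemize}
\item[($*$)] If $g$ normalises an absolutely irreducible group $B$, and $\dim[W,b]\ge\beta$ for all $b\in B\setminus\{1\}$, then $\dim[W,g]\ge\beta/2$.
\end{itemize}
Indeed, some commutator $[g,b]\in B$ is non-trivial, and $\dim[W,[g,b]]\le2\dim[W,g]$.

\smallskip
\noindent{\bf Class $\cC_3$.}
If $g$ is linear over the extension field, then $\dim[W,g]\ge r$. Otherwise $C_W(g)\cap\lambda C_W(g)=0$ for some $\lambda$ in that field, so $\dim[W,g]\ge n/2$. For (2), the order of $Y$ is divisible by $(q^r-1)/(q-1)$, or by $(q^r+1)/(q+1)$ if $X$ is unitary. By Zsigmondy's theorem, $Y$ contains an element $h$ of prime order with an irreducible constituent of dimension $r$ on $W$. Each $\phi(h)$ is invertible on this constituent.

\smallskip
\noindent{\bf Classes $\cC_4$ and $\cC_7$.}
Let $W=V_1\otimes\dots\otimes V_t$ and $B=\GL(V_1)\otimes\dots\otimes\GL(V_t)$, and let $\beta$ be the least of the numbers $n/\dim V_i$. Then $\beta=r$ in $\cC_4$, and $\beta\ge\sqrt n$ in $\cC_7$. Suppose that $b=b_1\otimes b'$ with $b_1$ not scalar, and choose $v\in V_1$ independent of $v^{b_1}$. Then $b-1$ is injective on $v\otimes V_2\otimes\dots\otimes V_t$. The same holds for the other factors, so ($*$) gives (1).

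If some $V_i$ has dimension at least $3$, let $h$ be an element of the classical group on the largest factor whose minimal polynomial has degree at least $3$. Then each $\phi(h)$ has rank at least $\beta$. Otherwise $t$ is large, and we let $h$ permute three factors cyclically. Then each $\phi(h)$ has rank at least $n/8$.

\smallskip
\noindent{\bf Class $\cC_6$.}
Here $Y$ contains and normalises an absolutely irreducible $\ell$-group $R$ of symplectic type. The hypothesis of ($*$) holds for $R$ with $\beta=n/2$, which gives (1). If $\ell$ is odd, a non-central element $h\in R$ has $\ell$ eigenspaces of equal dimension, so each $\phi(h)$ has rank at least $n/3$.

Let $\ell=2$. Then $Y$ induces on $R/Z(R)$ a group containing the relevant quasisimple orthogonal or symplectic group. So some $h\in Y$ acts with order $3$ on a totally singular $2$-space of $R/Z(R)$. The preimage of this space is abelian and has four weight spaces of dimension $n/4$, three of which are permuted cyclically by $h$. Each $\phi(h)$ is injective on these weight spaces, so it has rank at least $n/4$.

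\smallskip
\noindent{\bf Class $\cS$.}
A theorem of Guralnick and Saxl \cite[Theorem~7.1]{GuS} (see also \cite{Burness}) states that, if $n>10$ and $H\in\cS$ is not of permutation type, then every eigenspace of a non-scalar element of $Y$ has codimension at least $\sqrt n/2$. This gives (1).

The group $Y$ contains an absolutely irreducible quasisimple subgroup. It is generated by two elements $g_1,g_2$, by \cite{AG}. Put $g_3=(g_1g_2)^{-1}$. Scott's inequality \cite{Scott}, applied to the module $\End(W)$, gives
\[
\sum_{i=1}^3\dim C_{\End(W)}(g_i)\le n^2+2.
\]
Let $h$ be a $g_i$ whose centraliser has dimension at most $(n^2+2)/3$. If $\ker\phi(h)$ has dimension $\delta$, then the Jordan form of $h$ shows that its centraliser has dimension at least $\delta^2/2$. Hence $\delta^2\le2(n^2+2)/3$, and $\phi(h)$ has rank at least $n/6$.
\end{proof}

\begin{lemma}\label{lem:III}
If $H$ is of type {\rm(III)}, then $G$ is not $3$-binary.
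\end{lemma}

\begin{proof}
Let $h$ be as in Lemma~\ref{lem:support}(2). In the linear case, the same rank bound holds for $h$ on $W^*$. For $v\in\hW$ write $v_i=v^{h^i}$.

\smallskip
\noindent{\bf Step 1.} There are $a,b,e,f\in\hW$ such that the twelve vectors $a_i,b_i,e_i,f_i$ with $0\le i\le2$ are independent and span a totally singular subspace. In the linear case we can take $a,b\in W$ and $e,f\in W^*$.

We choose the four vectors in turn. Let $Z$ be the span of the $h$-images obtained so far, so that $\dim Z\le9$. The next vector $v$, taken from $W$ or $W^*$, must be singular and satisfy $v_i\perp Z$ and $(v,v_i)=0$ for $0\le i\le2$. Over $\F_q$ this is a system of homogeneous equations whose degrees sum to at most $2(27+8)=70$. By Warning's theorem \cite[Theorem~6.11]{LN}, it has at least $|W|q^{-70}$ solutions. The vectors $v_0,v_1,v_2$ are dependent modulo $Z$ only if $v\phi(h)\in Z$ for some nonzero $\phi$ of degree at most $2$. This happens for at most
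\[
|\F|^{3}\cdot|\F|^{9}\cdot|W|\,|\F|^{-100}<|W|q^{-70}
\]
vectors $v$. So a suitable $v$ exists.

\smallskip
\noindent{\bf Step 2.} No semilinear similarity of $\hW$ interchanges the commuting elements
\begin{align*}
x&=u(a_0,e_0)\,u(b_0,f_0)\,u(b_1,e_1),\\
y=x^h&=u(a_1,e_1)\,u(b_1,f_1)\,u(b_2,e_2)
\end{align*}
by conjugation.

Such a similarity would preserve the subspace
\[
D=[\hW,x]\cap[\hW,y]=\langle b_1,e_1\rangle,
\]
and would interchange $[D^\perp,x]$ and $[D^\perp,y]$. However,
\[
[D^\perp,x]=\langle a_0,e_0,b_0,f_0\rangle\quad\text{and}\quad
[D^\perp,y]=\langle b_1,e_1,b_2,e_2\rangle.
\]
The first of these meets $D$ trivially, while the second contains $D$.

\smallskip
Now suppose that $G$ is $3$-binary. Apply Lemma~\ref{lem:swap} to the images of $x$ and $h$ in $T$, and represent the resulting element of $H$ by a semilinear similarity $s$. Then $x^sy^{-1}$ and $(xy)^s(xy)^{-1}$ lie in $Y$. Each of $x$, $y$ and $xy$ has a commutator space of dimension at most $12$ on $\hW$. So each of the two products has a commutator space of dimension at most $24$, and is trivial by Lemma~\ref{lem:support}(1). Thus $s$ interchanges $x$ and $y$, contrary to Step~2.
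\end{proof}

Lemmas~\ref{lem:I}, \ref{lem:II} and~\ref{lem:III} prove Theorem~\ref{th:large}(2), with $k_1=k(4000)$.\qed

\section{Proof of Theorems~\ref{th:main} and~\ref{th:groups}}\label{sec:proof}

\noindent{\bf Proof of Theorem~\ref{th:groups}.}
Let $n_0$ and $k_1$ be as in Theorem~\ref{th:large}. Let $r_0$ bound the ranks of the exceptional groups of Lie type and of the classical groups of dimension less than $n_0$. Choose $k_0\ge\max\{7,k_1,f(r_0)\}$, where $f$ is as in Proposition~\ref{prop:rank}. We also require $k_0\ge|\Aut(T)|$ for each sporadic group $T$, for the Tits group, and for each $T=\A_n$ with $5\le n<n_0$.

Let $G$ be primitive and $k_0$-binary. By Proposition~\ref{prop:red}, it is affine or almost simple. If it is affine, it is binary by Theorem~\ref{th:affine}. Let $G$ be almost simple with socle $T$. If $T$ is one of the finitely many groups just listed, then $|\Omega|\le k_0$ and $G$ is binary. If $T$ is of Lie type of rank at most $r_0$, then $G$ is binary by Proposition~\ref{prop:rank}. Otherwise Theorem~\ref{th:large} shows that $G$ is $\A_n$ or $\Sy_n$ in its natural action, and $\Sy_n$ is binary.\qed

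\medskip
\noindent{\bf Proof of Theorem~\ref{th:main}.}
Let $\Gamma$ be primitive and $k_0$-homogeneous, and let $G=\Aut(\Gamma)$. As $\Gamma$ is $2$-homogeneous, its colour classes are the orbitals of $G$. So two tuples are congruent exactly when they define an isomorphism of induced subgraphs, and $G$ is $k_0$-binary. If $G$ is $2$-transitive, then $\Gamma$ is as in (1), and is homogeneous. Otherwise $G$ is binary by Theorem~\ref{th:groups}, which again means that $\Gamma$ is homogeneous.

By the solution of Cherlin's conjecture \cite{Cherlin16,GLS,Wiscons}, the finite primitive binary groups are the natural symmetric groups, the regular groups of prime order, and the primitive affine orthogonal groups of anisotropic quadratic forms. Over a finite field such a form has dimension $1$ or $2$. The orbitals of these groups give the graphs (1)--(4).\qed

\medskip
Finally, we show that primitivity is needed. The example is a vertex-transitive version of the construction of Cai, F\"urer and Immerman~\cite{CFI}.

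\begin{example}\label{ex}
Let $m\ge2$, and let $\Delta\cong{\bf K}_{m,m}$ be the graph on $\mathbb Z_{2m}$ in which $v$ and $w$ are adjacent when $w-v$ is odd. The vertices of $\Gamma$ are the pairs $(v,A)$, where $A$ is a set of an even number of edges of $\Delta$ at $v$. The colour of the pair $((v,A),(w,B))$ records $w-v$. If $v=w$, it also records the symmetric difference $A\mathbin{\triangle}B$, translated by $-v$. If $v$ and $w$ are adjacent, it also records whether the edge $vw$ lies in $A\mathbin{\triangle}B$. The translations of $\mathbb Z_{2m}$ act as automorphisms of $\Gamma$. So do the edge sets of $\Delta$ with all degrees even, acting by symmetric difference.

Consider an isomorphism between induced subgraphs, whose domain lies over $S\subseteq\mathbb Z_{2m}$. After a translation, it is given by an edge set which has even degree at each vertex of $S$, and which is prescribed only on the edges meeting $S$. It extends to an automorphism if and only if the other edges can be chosen so that all degrees are even. If $|S|<m$, this is always possible, because $\Delta-S$ is connected. If $S$ is one side of $\Delta$ and the edge set consists of two edges at a vertex of $S$, it is impossible. So $\Gamma$ is vertex-transitive and $(m-1)$-homogeneous, but not $m$-homogeneous.
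\end{example}

\end{document}
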